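\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hl}{{\mathit{Hl}}}
\DeclareMathOperator{\K}{{\mathsf{K}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Modular Equations of Arbitrary Elliptic Families]{The Rationally Parametrized Modular Equations of Arbitrary Elliptic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maier derived the rationally parametrized modular equations of the elliptic families attached to the groups $\Gamma_0(M)$, and called for a theory that covers general elliptic surfaces. We determine the rationally parametrized modular equations of all non-isotrivial families of elliptic curves over a complex curve. Up to isogenies and quotients, they are Maier's together with sixteen others. Five of these belong to noncongruence groups, and four to families that are not modular. Hence there are finitely many in all, and the $j$-invariant of the family has degree at most $24$, which is sharp. Ramanujan's theory of signature~$6$ has exactly two. In general, the genus of a modular equation grows at least linearly with the degree of the $j$-invariant on it.
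\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview}

Landen's transformation relates the values of a complete elliptic integral at two rational functions of one parameter. Maier \cite[Thm.~8.1]{Maier} placed it in a list of such identities. Let
\[
\mathcal N=\{1,2,\dots,10,12,13,16,18,25\}
\]
be the set of levels $M$ for which $X_0(M)$ has genus zero, and let $t_M$ be his Hauptmodul for $\Gamma_0(M)$, with $t_1:=j$. If $MN\in\mathcal N$, then $t_M(\tau)$ and $t_M(N\tau)$ are rational in $t_{MN}(\tau)$, and the periods of the family attached to $\Gamma_0(M)$ satisfy a functional equation with these two arguments. We call this relation \emph{Maier's equation} $(M,N)$.

He also found a rationally parametrized equation of degree~$2$ in Ramanujan's theory of signature~$6$, although the family behind that theory is not attached to any Fuchsian group. He closed \cite[\S10]{Maier} by calling for a theory of modular equations for general elliptic surfaces, and left open whether signature~$6$ has further rational parametrizations. Here we settle the question of rational parametrizability for all elliptic surfaces at once.

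Up to twisting, a non-isotrivial elliptic surface is given by a compact Riemann surface $X$ and a nonconstant function $J$ on it, the $j$-invariant of the fibre. Let $\Phi_k$ denote the classical modular polynomial.

\begin{definition}
A \emph{modular equation} for $(X,J)$ is an irreducible component $C\subset X\times X$ of one of the curves $\Phi_k(J(x),J(y))=0$, on which there is no identity $R(x)=R(y)$ with $R\in\C(X)$ nonconstant. It is \emph{rationally parametrized} if it has geometric genus zero.
\end{definition}

This covers the traditional notion. Near a pole of $J$, the point $x\in X$ is a function of $\tau$, given by a Puiseux series in $q=e^{2\pi{\rm i}\tau}$. For positive rational $N\ne1$ the points $(x(\tau),x(N\tau))$ trace out a modular equation, because a Puiseux series that is unchanged by $q\mapsto q^N$ is constant. Suppose further that $X=\mathbb P^1$ and $J=P/Q$ with $Q(0)=0$. The normalized period
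\[
h(x)=[P(x)/P(0)]^{-1/12}\,{}_2F_1\bigl(\tfrac1{12},\tfrac5{12};1;12^3/J(x)\bigr)
\]
satisfies $h^{12}=P(0)\,\eta^{24}/Q$ (cf.\ \cite[\S5]{Maier}), so $[h(x)/h(y)]^{12}$ is a rational function on $C$. A rational parametrization of $C$ therefore gives an identity of Landen's type.

The condition on $R$ excludes mere symmetries, which occur in every degree. For example, let $t_N\mapsto\kappa/t_N$ be the Fricke involution, and substitute $t_N=\sqrt\kappa\,S(x)/S(-x)$ into $j=j(t_N)$, with $S$ any polynomial. The line $y=-x$ then lies on $\Phi_N(J(x),J(y))=0$.

Call two functions \emph{isogenous} if they satisfy some equation $\Phi_k=0$.

\begin{definition}
$(X,J,C)$ is \emph{derived} from $(\tilde X,\tilde J,\tilde C)$ if $C$ or its transpose equals $(\phi\times\phi\alpha)(\tilde C)$, for a map $\phi:\tilde X\to X$ and an automorphism $\alpha$ of $\tilde X$ such that $J\circ\phi$ and $\tilde J\circ\alpha$ are isogenous to $\tilde J$.
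\end{definition}

\begin{theorem}\label{thm:main}
A modular equation is rationally parametrized if and only if it is derived from one of Maier's equations $(M,N)$, with $N>1$ and $MN\in\mathcal N$, or from one of the sixteen entries of Table~\ref{tab:main}.
\end{theorem}

\begin{table}[ht]
\caption{The additional rationally parametrized modular equations. A prime means that $\tau$ is replaced by $N\tau$. Except in entries 11 and~12, $y$ satisfies the primed version of the equation for $x$. Here $\gamma=j^{1/3}=z-6-27/z$, with $\gamma,z\sim q^{-1/3}$, and $\rho=-11\pm2{\rm i}$. In entries 1--5 any component may be taken; for entry~7, see \eqref{eq:seven}.}
\label{tab:main}
\begin{center}\small
\begin{tabular}{rccl}
\hline\noalign{\smallskip}
 & $N$ & $\deg J$ & Definition of $x$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
1&2&24&$x^2=(t_8+4)/(t_8+8)$\\
2, 3&2, 5&12&$x^2=(t_5-\rho)/(t_5-\bar\rho)$\\
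4&5&3&$x^3=j$\\
5&7&2&$x^2=j-12^3$\\
6&2&6&$x^2=\gamma-12$\\
7&2&4&$64x(4-x)^3=j$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
8&2&9&$16x(x+3)^2=t_2$\\
9&2&12&$x^2=t_5-\rho$\\
10&2&24&$x^2=t_6/(t_6+9)$\\
11&2&24&$x^2=t_6$,\quad $y^2=-9(t_6'+8)/(t_6'+9)$\\
12&2&12&$x^2=z-z_0$,\quad $y^2=-27/z'-z_0$,\quad $z_0=9\pm6\sqrt3$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
13, 14&2, 3&2&$x^2=1-12^3/j$\\
15&2&6&$x^2=(t_2-a)/(t_2+64)$,\quad $a^2+47a+4096=0$\\
16&2&12&$x^2=(t_4-a)/(t_4+16)$,\quad $a^2+31a+256=0$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}
\end{table}

\begin{corollary}\label{cor:finite}
Up to isomorphism there are finitely many rationally parametrized modular equations $(X,J,C)$. In each, $\deg J\le24$, and this bound is attained.
\end{corollary}

\begin{remark*}
Entries 1--7 belong to congruence groups: $\Gamma_1(8)$, $\Gamma_1(5)$, and groups of index at most~$6$. Entries 8--12 belong to noncongruence groups. For 8--11, the cusp widths of the group or of a Fricke conjugate are not closed under gcd, contrary to Larcher's criterion \cite{Larcher}. Entry~12 has level~$6$, and its monodromy group, unlike $PSL(2,\Z/6)$, involves a dihedral group of order~$8$. Entries 13--16 belong to no group. Of these, 13 and~14 are signature~$6$, while in 15 and~16 the function $J$ is branched over the singular modulus $-15^3$.
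\end{remark*}

The method also applies in higher genus.

\begin{theorem}\label{thm:genus}
There is an absolute constant $C_0$ such that if a modular equation has genus $g$, then the function $J(x)$ on it has degree at most $C_0(g+1)$.
\end{theorem}

The curves $X_0(N)$ show that the linear order is best possible. We have not optimized~$C_0$.

For congruence groups, finiteness in each genus is classical, a linear bound is due to Zograf \cite{Zograf}, and there are tables \cite{CP}. Such results say nothing about our problem as a whole, since $J$ may be any rational function. Other algebraic transformations have been obtained from triangle groups by Tu and Yang \cite{TY} and by Alam and Sugawa \cite{AS}; the latter note that their approach omits signature~$6$. We claim no novelty for the individual congruence entries. For instance, entries 2 and~3 are Ramanujan's relations for the fifth power of the Rogers--Ramanujan continued fraction. Entry~13 is in \cite{Maier}.

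The nearest analogues of our results are Pakovich's finiteness theorems for semiconjugate rational functions and his bounds on genera of fibre products \cite{Pak1,Pak2}. We share with these the use of the Hurwitz formula on fibre products. Lemma~\ref{lem:irred} is a variant of an argument of Fried \cite{Fried}. The exclusion of two groups of index~$9$ in \S\ref{sec:one} is modelled on the results of Serre, Thompson and Berger on Hecke operators for noncongruence groups \cite{Berger}.

\subsection{Detailed overview}

In \S\ref{sec:prelim} we recall the isogeny trees. In \S\ref{sec:reduce} we enlarge the family as far as is possible without changing the curve $C$. It then has a \emph{level} $M$ and a \emph{degree} $N$, and $C$ is a component of the fibre product of two connected coverings of $X_0(MN)$ of the same degree. If $C$ has genus zero, the two coverings must have almost the same number of points in every fibre. They tend to differ at the cusps, and this leaves finitely many ramification patterns.

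These patterns are examined in \S\ref{sec:big} for $N>2$, and in \S\S\ref{sec:two}--\ref{sec:one} for $N=2$. Each entry of Table~\ref{tab:main} is seen to have genus zero when it appears. As a curve derived from a rational curve is rational, this proves both halves of Theorem~\ref{thm:main}. Theorem~\ref{thm:genus} is proved in \S\ref{sec:genus}. In \S\ref{sec:final} we answer Maier's question on signature~$6$, and write out two of the identities.

\section{Preliminaries: Isogeny Trees}\label{sec:prelim}

Write $F_M$ for the function field of $X_0(M)$, and $\psi(M)=[F_M:F_1]$. Let $\pi,\pi':X_0(MN)\to X_0(M)$ be induced by $\tau\mapsto\tau$ and $\tau\mapsto N\tau$. The Fricke involutions interchange them. For $MN\in\mathcal N$ we take these maps, and their ramification, from \cite[Tables 1 and 4--6]{Maier}. For $N=2$ and $t=t_{2M}$ they are as follows.
\[
\begin{array}{c|cccccc}
M&1&2&4&5&6&8\\ \hline
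\pi&\frac{(t+16)^3}t&t(t+16)&t(t+8)&\frac{t(t+5)^2}{t+4}&t(t+6)&t(t+4)\rule{0pt}{14pt}\\[4pt]
\pi'&\frac{(t+256)^3}{t^2}&\frac{t^2}{t+16}&\frac{t^2}{t+4}&\frac{t^2(t+5)}{(t+4)^2}&\frac{t^2}{t+2}&\frac{t^2}{t+2}
\end{array}
\]
For $M>1$, the cusps $\tau={\rm i}\infty$ and $\tau=0$ are the points $t_M=0$ and $t_M=\infty$.

Let $\bar F$ be an algebraic closure of $\C(j)$ containing the functions $j(g\tau)$, $g\in GL^+(2,\mathbb Q)$. We call these functions \emph{vertices}. They correspond to homothety classes of lattices in $\mathbb Q^2$, so a vertex $v$ has a component $v_p$ in the $(p+1)$-regular tree $T_p$ for every prime~$p$ \cite{Conway,Serre}. The following facts are standard.
\begin{itemize}
\item Vertices $u,v$ satisfy $\Phi_k(u,v)=0$ exactly for $k=\prod_p p^{\operatorname{dist}(u_p,v_p)}$, and then $\C(u,v)\cong F_k$.
\item A $\C$-automorphism of $\bar F$ that takes some vertex to a vertex permutes all of them, and acts on every $T_p$. If it fixes $v$, it acts on $T_p$ through the group $SL(2,\Z_p)$ of the lattice~$v$.
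\item An automorphism of a tree either translates along an axis, or else fixes the midpoint between any point and its image. In the latter case it fixes a point of the tree or inverts an edge.
\end{itemize}

Let $K\subset\bar F$ be finite over $\C(v)$ for some vertex $v$. Let $S_p(K)$ be the finite subtree of $T_p$ fixed by $\Gal(\bar F/K)$. The vertices in $K$ are those with all components in these subtrees. So $K$ contains a copy of $F_{k(K)}$, where
\[
k(K):=\prod_p p^{\operatorname{diam}S_p(K)}.
\]
If $p\le3$ and $S_p(K)$ contains two neighbours of a point, it contains them all. This is because only the identity of $PSL(2,\mathbb F_p)$ then fixes two points of $\mathbb P^1(\mathbb F_p)$.

Let $X$ be the curve with function field $K$. Its \emph{cusps} are the poles of $v$. At any other point, let $e$ be the ramification index of $v$, and put $\theta=e/3$, $e/2$ or $e$, according as $v=0$, $v=12^3$, or neither. The number $\theta$ is the order of the period ratio $\tau$ there. The cusps, the numbers $\theta$, and $\mu:=\deg v$ do not depend on the vertex $v\in K$. Let $c$ count the cusps, and let $\nu_2,\nu_3$ count the points where $\theta$ has denominator $2$,~$3$. The Hurwitz formula reads
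\begin{equation}\label{eq:area}
\mu=6(2g_X-2+c)+3\nu_2+4\nu_3-\xi,\qquad \xi:=6\sum\Bigl(\theta-\frac1{\operatorname{denom}\theta}\Bigr).
\end{equation}
Here $\xi\ge0$ is even, and $6\mid\xi$ if $\nu_3=0$. It vanishes exactly when $X$ is the modular curve of a subgroup of $PSL(2,\Z)$.

We shall often use the following \emph{three-point rule}, which is also immediate from the Hurwitz formula. A field $\C(t,\sqrt{R_1},\sqrt{R_2})$ has genus zero if and only if there are at most three points at which $R_1$ or $R_2$ has odd order.

\section{Reduction to Two Coverings of $X_0(MN)$}\label{sec:reduce}

Let $C$ be a modular equation. Embed $L=\C(C)$ in $\bar F$ so that $J(x)=j$, and let $K\subset L$ be the function field of the first factor $X$. Extend the map $R(x)\mapsto R(y)$ to an automorphism $\sigma$ of $\bar F$. Then $L=K\cdot\sigma K$, and $\sigma$ permutes the vertices. Put $N=\prod p^{b_p}$, where $b_p\ge0$ is the translation length of $\sigma$ on $T_p$. Let $W$ be the product of the primes at which $\sigma$ inverts an edge.

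\begin{lemma}
The extension $\sigma$ can be chosen so that $N>1$.
\end{lemma}
\begin{proof}
The extensions are the maps $\sigma g$ with $g\in\Gal(\bar F/K)$. Suppose that none translates any tree. Then all of them fix the midpoint $z_p$ between $j_p$ and $\sigma j_p$, so $\sigma$ and every $g$ fix $z_p$. Hence they preserve the finite set of vertices $v$ with $\operatorname{dist}(v_p,z_p)\le\frac12$ for all~$p$. Some symmetric function $R$ of these vertices is nonconstant. It lies in $K$ and satisfies $\sigma R=R$, which the definition of a modular equation forbids.
\end{proof}

Fix such a $\sigma$, and replace $K$ by the larger field $L\cap\sigma^{-1}L$. This does not change $L$, and the old equation is derived from the new one. So we assume from now on that
\begin{equation}\label{eq:sat}
K=L\cap\sigma^{-1}L,\qquad\text{whence}\qquad S_p(K)=S_p(L)\cap\sigma^{-1}S_p(L).
\end{equation}
Because the definition of derivation allows an automorphism $\alpha$, it is enough to identify the pair of fields $K,\sigma K$, up to an automorphism of $\bar F$ that permutes the vertices.

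The path from any point of $T_p$ to its image contains a point of least displacement, together with the image of that point. By \eqref{eq:sat}, $S_p(K)$ therefore meets the axis if $p\mid N$, contains the inverted edge if $p\mid W$, and contains a fixed point otherwise. For $p\mid N$ let $a_p$ be the length of its intersection with the axis, and put $M=\prod_{p\mid N}p^{a_p}$. Then $MNW\mid k(L)$.

Choose a vertex in $K$ whose components are the initial points of these segments, ends of the inverted edges, and fixed points. Call it $j$. After an automorphism of $\bar F$, the vertices obtained by moving $j$ forward along the axes are $j(i\tau)$, for $i\mid MN$. We get two maps $f,f^*:X\to X_0(M)$, where $X$ is now the curve of $K$. The first is given by the inclusion $F_M\subset K$. The second is given by the inclusion $\sigma^{-1}F_M'\subset K$, where $F_M'=\C(j(N\tau),j(MN\tau))$.

If $W=1$, then $f^*=f$. In general $f$ and $f^*$ factor through $X_0(MW)$, on which they differ by the Atkin--Lehner involution $w_W$. So they have the same degree~$d$. They take a cusp of $X$ to cusps with the same denominator, with ramification indices that agree up to primes dividing~$W$. Put
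\[
A=K\cdot F_{MN},\qquad B=\sigma K\cdot F_{MN},\qquad\text{so that}\quad L=AB.
\]
Replacing $\sigma$ by $\sigma^{-1}$ transposes $C$. It interchanges the roles of $A$ and $B$, and those of the cusps $\tau={\rm i}\infty$ and $\tau=0$.

\begin{lemma}\label{lem:disjoint}
If $X_0(k(L))$ has genus at most $1$, then $[A:F_{MN}]=[B:F_{MN}]=d$. That is, $A$ is the whole fibre product of $f$ and $\pi$, and $B$ is that of $f^*$ and~$\pi'$.
\end{lemma}
\begin{proof}
The hypothesis means that $k(L)\le21$ or $k(L)\in\{24,25,27,32,36,49\}$. By symmetry it suffices to treat $A$.

Let $p\mid N$, $a=a_p$ and $b=b_p$. Number the points of the axis so that $\sigma v_i=v_{i+b}$ and $S_p(K)$ meets it in $v_0,\dots,v_a$. By \eqref{eq:sat}, $S_p(L)$ meets it in $v_0,\dots,v_{a+b}$. Let $\Omega_p^+$ consist of the $p^b$ paths of length $b$ that start at $v_a$ and avoid $v_{a-1}$. Let $\Omega_p^-$ consist of those that start at $v_0$ and avoid $v_1$. Put $\Omega_p=\Omega_p^+$ if $a>0$, and $\Omega_p=\Omega_p^+\cup\Omega_p^-$ if $a=0$. The conjugates of $j(MN\tau)$ over $F_M$ are indexed by $\prod\Omega_p$, and we must show that $G=\Gal(\bar F/K)$ is transitive on this set.

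Both $H=\Gal(\bar F/L)$ and $H'=\sigma^{-1}H\sigma$ lie in $G$. As $H$ fixes $v_0,\dots,v_b$, it acts on $\Omega_p^-\cong\Z/p^b$ by maps $z\mapsto u^2z+w$. Such a map is a $p^b$-cycle if it is a nontrivial translation modulo~$p$. (For $p=2$, note that $u^2\equiv1\bmod 4$.) If $H$ contains no such map, then modulo $p$ it has a fixed point. For $p\le3$ it would even be trivial modulo $p$, contradicting $v_{-1}\notin S_p(L)$. So $H$ is transitive on $\Omega_p^-$, unless $p\ge5$ and the path $v_0,\dots,v_{a+b}$ can be prolonged in $S_p(L)$ beyond $v_0$. Likewise $H'$ is transitive on $\Omega_p^+$, unless $p\ge5$ and the path can be prolonged at its other end.

If an exception occurs, then $k(L)=p^2$, $N=p$ and $M=1$, and it occurs at one end only. So one orbit of $G$ contains $p$ of the $p+1$ neighbours of $v_0$. The remaining one is $v_1$ or $v_{-1}$, which $G$ does not fix. Hence $G$ is transitive.

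Otherwise, each of $\prod\Omega_p^+$ and $\prod\Omega_p^-$ lies in a single orbit, the factors having coprime sizes. When $a=0$ the sets $\Omega_p^\pm$ overlap, so $G$ is transitive on each $\Omega_p$. There remains the case of two primes $p,\ell$, in which it suffices that some orbit contain a set $\{\omega\}\times\Omega_\ell$. If $M>1$, choose $\ell\mid M$ and $\omega\in\Omega_p^+$. If $M=1$, choose $\omega\in\Omega_p^+\cap\Omega_p^-$.
\end{proof}

Put $n=[L:A]=[L:B]$, so that $n\le d$. For $P\in X_0(MN)$, let $\#A_P$, $\#B_P$, $\#L_P$ be the numbers of points above $P$. If $e_x$ and $e_P$ are the ramification indices of $f$ and $\pi$, then
\[
\#A_P=\sum_{f(x)=\pi(P)}\gcd(e_x,e_P),
\]
and similarly for $B$. \emph{Until the end of \S\ref{sec:one}, $L$ has genus zero.} In particular $MNW\in\mathcal N$.

\begin{lemma}\label{lem:key}
\
\begin{enumerate}
\item $\sum_P(\#A_P-\#B_P)=0$ and $\sum_P|\#A_P-\#B_P|\le2$.
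\item Above each of the cusps $\tau={\rm i}\infty$ and $\tau=0$, the indices $e_x$ are prime to $N$, with at most one exception. The exception has $\gcd(e_x,N)=2$.
\item $\sum_{x\in X}\bigl[\deg\pi-\sum_{\pi(P)=f(x)}\gcd(e_x,e_P)\bigr]=2\deg\pi-2$, and likewise for $f^*,\pi'$.
\end{enumerate}
\end{lemma}
\begin{remark*}
If $W=1$, the lemma and its numerical consequences hold also for every field between $F_M$ and $K$, since such a field inherits the conclusion of Lemma~\ref{lem:disjoint}.
\end{remark*}
\begin{proof}
Both $A$ and $B$ have total ramification $2d-2$ over $X_0(MN)$, which gives the equality in (1). Also $\sum_P(n\,\#A_P-\#L_P)=2n-2$, and $\#L_P\le n\min(\#A_P,\#B_P)$. So the positive differences $\#A_P-\#B_P$ add up to less than~$2$.

At the cusp $P={\rm i}\infty$, the maps $\pi,\pi'$ have indices $1,N$. There, $\#B_P-\#A_P=\sum_x(\gcd(e_x,N)-1)$. This and symmetry give (2). Part (3) is the Hurwitz formula for $A/K$ and for $B/\sigma K$.
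\end{proof}

Above $t_M=0$, let there be $o_0$ points with $e_x$ prime to $N$, and $s_0\le1$ others. Put $c_0=o_0+s_0\ge1$, and define $o_\infty,s_\infty,c_\infty$ likewise. When $M=1$ we drop the subscripts.

\begin{lemma}\label{lem:stable}
If $\ell\nmid N$ is prime, then $\sigma S_\ell(K)=S_\ell(K)$. If $\ell\mid W$, this subtree is a single edge. Consequently, if $K$ is generated by vertices, then $C$ is derived from one of Maier's equations.
\end{lemma}
\begin{proof}
As $N>1$ and $k(L)\in\mathcal N$, the tree $S_\ell(L)$ is a point, an edge, or (for $\ell\le3$) the full star of a point $v$. If $S_\ell(K)$ is a point, it is a fixed one. If it contains an edge, then \eqref{eq:sat} leaves three possibilities. It is the edge $S_\ell(L)$; or it is the star, and $\sigma v=v$; or it is an edge at $v$ that $\sigma$ inverts. In each case it is stable. If $K$ is generated by vertices, it follows that $K,\sigma K$ may be identified with $F_{k},F_{k}'$, where $k=k(K)$.
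\end{proof}

\section{Modular Equations of Degree Greater than $2$}\label{sec:big}

\subsection{Level $1$}

If $N\ge6$ is even, then $s=0$. Indeed, $X_0(N)$ then has at least four cusps at which the indices of $\pi$ and $\pi'$ have opposite parity, and $s=1$ would give $|\#A_P-\#B_P|=1$ at each. So for $N\ne4$, Lemma~\ref{lem:key}(3) reads
\[
\tfrac12(\psi-\epsilon_2)\nu_2+\tfrac23(\psi-\epsilon_3)\nu_3+(\psi-\sigma_\infty)\,c=2\psi-2,
\]
where $\psi=\psi(N)$, and $\epsilon_2,\epsilon_3,\sigma_\infty$ count the elliptic points and cusps of $X_0(N)$. The solution $(\nu_2,\nu_3,c)=(1,1,1)$ gives $d=1$ by \eqref{eq:area}. Table~\ref{tab:one} lists the other solutions for which $c\ge1$ and \eqref{eq:area} allows $d>0$.

\begin{table}[ht]
\caption{The Hurwitz constraint at level $1$.}\label{tab:one}
\begin{center}\small
\begin{tabular}{lll}
\hline\noalign{\smallskip}
$N$&Constraint&$(\nu_2,\nu_3,c)$\\
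\noalign{\smallskip}\hline\noalign{\smallskip}
3&$\nu_2+\nu_3+c=3$&$(0,2,1),\ (1,0,2),\ (0,1,2),\ (0,0,3)$\\
4&$3\nu_2+4\nu_3+3o+2s=10$&$(0,2,1),\ (0,1,2)$\\
5&$\nu_2+2\nu_3+2c=5$&$(3,0,1),\ (1,0,2)$\\
6, 8, 9&$3\nu_2+4\nu_3+4c=11$&$(1,0,2)$\\
7&$2\nu_2+2\nu_3+3c=7$&$(0,2,1)$\\
10&$4\nu_2+6\nu_3+7c=17$&none\\
12, 16&$6\nu_2+8\nu_3+9c=23$&none\\
13&$3\nu_2+4\nu_3+6c=13$&none\\
18&$9\nu_2+12\nu_3+14c=35$&none\\
25&$7\nu_2+10\nu_3+12c=29$&none\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}
\end{table}

In each case \eqref{eq:area} determines the covering.
\begin{itemize}
\item $(1,0,2)$ gives $X_0(2)$, and $(0,0,3)$ gives $X_0(4)$ or $X(2)$. Lemma~\ref{lem:stable} applies.
\item $(3,0,1)$ gives $K=\C(j^{1/3})$. For $N=5$ we have $L=\C(t_5^{1/3})$, which is entry~4.
\item $(0,2,1)$ gives $K=\C(\sqrt{j-12^3})$. For $N=7$ we have $L=\C(\sqrt{t_7})$, which is entry~5. For $N=3,4$ the equation is derived from Maier's $(4,N)$, because $K$ lies in the function field of $X(2)\cong X_0(4)$.
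\item $(0,1,2)$ gives $X_0(3)$, to which Lemma~\ref{lem:stable} applies, or else $d=2$ and $K=\C(\sqrt{1-12^3/j})$. For $N=3$, the points of odd order of $1-12^3/j$ and $1-12^3/j'$ are $t_3=-3,-27,-243$. This is entry~14. For $N=4$ they are the four roots of $(t^2+16t+16)(t^2+256t+4096)$, contrary to the three-point rule.
\end{itemize}

\subsection{Higher levels}

Every prime factor of $M$ divides $N$, so there are seven pairs $(M,N)$. Six are shown in Table~\ref{tab:two}, with the constraint from Lemma~\ref{lem:key}(3). Each constraint holds also with $0$ and $\infty$ interchanged.

\begin{table}[ht]
\caption{The indices of $\pi$ above $t_M=0$, above $t_M=\infty$, and above an elliptic point, and the resulting constraint.}\label{tab:two}
\begin{center}\small
\begin{tabular}{cllll}
\hline\noalign{\smallskip}
$(M,N)$&$0$&$\infty$&elliptic&Constraint\\
\noalign{\smallskip}\hline\noalign{\smallskip}
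$(3,3)$&$1^3$&$3$&$3$&$2o_\infty+2\nu_3=4$\\
$(5,5)$&$1^5$&$5$&$1,2^2$&$4o_\infty+2\nu_2=8$\\
$(3,6)$&$1^3,2^3$&$3,6$&$3^3$&$3o_0+7o_\infty+6s_\infty+6\nu_3=16$\\
$(2,4)$&$1^2,2$&$4$&$2^2$&$o_0+3o_\infty+2s_\infty+2\nu_2=6$\\
$(2,6)$&$1^2,3^2$&$2,6$&$2^4$&$4c_0+4c_\infty+2o_\infty+4\nu_2=14$\\
$(2,8)$&$1^4,4$&$8$&$2^4$&$3o_0+2s_0+7o_\infty+6s_\infty+4\nu_2=14$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}
\end{table}

We bound $d=\mu/\psi(M)$ by \eqref{eq:area} throughout.
\begin{itemize}
\item $(3,3)$. Either $o_0=o_\infty=\nu_3=1$ and $d=1$, or $o_0=o_\infty=2$ and $\nu_3=0$. In the latter case $3\mid d$, so $d=3$. The ramification is $(1,2),(1,2),(3)$, so $X=X_0(6)$ and Lemma~\ref{lem:stable} applies.
\item $(5,5)$. Here $o_0=o_\infty\le2$ and $d\le o_0$. If $d=2$, then $f$ is branched at the two elliptic points. Both $A$ and $B$ are then branched at the two elliptic points of $X_0(25)$ only, so $A=B$. This is entry~3.
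\item $(3,6)$. Reduction modulo $3$ gives $o_0=o_\infty=1$, and then $s_0=s_\infty=1-\nu_3$. As for $(3,3)$, either $d=1$ or $X=X_0(6)$, and Lemma~\ref{lem:stable} applies.
\item $M=2$. Now $o_0\equiv o_\infty\equiv\nu_2\equiv d\pmod2$. For $N=6$ the constraint makes $o_\infty$ odd, so $c_0=c_\infty=\nu_2=1$ and $d=1$. For $N=4,8$, subtracting the two constraints gives $c_0=c_\infty$, and hence $o_0=o_\infty$. Either $(o_0,s_0,\nu_2)=(1,0,1)$ and $d=1$, or $N=4$ and $(o_0,s_0,\nu_2)=(0,1,2)$. In the last case $K=\C(\sqrt{t_2})$. But $t_2$ has odd order at $t_8=0,-8$, and $t_2'$ at $t_8=-4,\infty$, contrary to the three-point rule.
\end{itemize}

The seventh pair is $(4,4)$. The map $\pi$ has four simple zeros, so the Hurwitz formula for $A/F_{16}$ gives $4(d-c_0)\le2d-2$, that is, $d\le2c_0-1$. The map $\pi'$ is totally ramified above $0$ and $-16$. By Lemma~\ref{lem:key}(3), $3o_0+2s_0+2r\le6$, where $r$ counts the points above $-16$ with $4\nmid e_x$. So $c_0\le2$. If $c_0=2$, then $r=0$ and $4\mid d$, contradicting $d\le3$. Hence $d=1$.

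\section{Modular Equations of Degree $2$ (I)}\label{sec:two}

From now on $N=2$, so $M=8,4,2$ or $1$. We write $t=t_{2M}$, and call a point of $X$ odd or even according to the parity of~$e_x$.

\subsection{Levels $8$ and $4$}

Here $W=1$. Let $M=8$. The map $\pi$ is branched above the cusps $-4,\infty$, and $\pi'$ above the cusps $0,-8$. By Lemma~\ref{lem:key}(3), each of these two pairs has exactly two odd points above it. So $c\le2d+2$, while \eqref{eq:area} gives $c\ge2d+2$. Hence all even cusps have $e_x=2$. At both $t=0$ and $t=-4$ we then have $\#A_P=c_0$ and $\#B_P=d$. By Lemma~\ref{lem:key}(1), $c_0=d$, and by symmetry $c_\infty=d$. Thus $d\le2$, and if $d=2$ the branch points are $-4,-8$. Then $A=B=\C(t,\sqrt{t^2+4t+8})$. This is entry~1.

Let $M=4$. The branch points of $\pi$ are $-16,\infty$, and those of $\pi'$ are $-16,0$. So $o_0=o_\infty=:o$, and there are $2-o$ odd points above $-16$. Let $r=\sum\gcd(e_x,2)$, summed over that fibre; then $r\equiv d\equiv o\pmod 2$. At $t=0,-8,-4,\infty$, the differences $\#B_P-\#A_P$ are
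\[
s_0,\qquad r-o-s_0,\qquad o+s_\infty-r,\qquad -s_\infty.
\]
By Lemma~\ref{lem:key}(1) they are not all odd, so by symmetry we may take $s_\infty=0$. The third is then even, so $r=o$. This means that there is a single point above $-16$. Now \eqref{eq:area} gives $o+2s_0\le d\le2o+s_0-1$. Besides $d=1$ there are two cases, both with $o=2$.
\begin{itemize}
\item $s_0=0$, $d=2$. Then $x^2=(t_4-a)/(t_4+16)$ with $a\ne0,-16$. The three-point rule requires $t^2+8t-a$ and $t^2-at-4a$ to have a common root, that is, $a^2+31a+256=0$. This is entry~16.
\item $s_0=1$, $d=4$. The indices above $0,-16,\infty$ are $(1,1,2),(4),(1,3)$. At $t=-8$, the coverings $A,B$ have indices $(1,1,2),(2,2)$, and at $t=-4$ they have $(2,2),(1,3)$. Each of these two fibres contributes $n$ to the ramification of $L/A$, whose total is $2n-2$. So this case does not occur.
\end{itemize}

\subsection{Three lemmas}

At levels $2$ and $1$, Lemma~\ref{lem:key}(3) and \eqref{eq:area} give
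\begin{align}
M&=2:& o_0=o_\infty&=2-\nu_2=:o,& d&=3o+2s_0+2s_\infty-2-\xi/3;\label{eq:M2}\\
M&=1:& o+\nu_2+2\nu_3&=4,& d&=3o+6s-2\nu_3-\xi.\label{eq:M1}
\end{align}
If $X$ has an even cusp, then the cusps of $X_0(2M)$ already contribute $2$ to the sum $\sum|\#A_P-\#B_P|$. Indeed, the differences there are $s,-s$ if $M=1$, and $s_0,\,s_\infty-s_0,\,-s_\infty$ if $M=2$.

\begin{lemma}\label{lem:interior}
Let $M=1$, or let $M=2$ and $W=1$. If $\xi>0$, then $X$ has no even cusp. If also $W=1$, there is a non-cuspidal, non-elliptic point $P$ with $\#A_P=d-1$ and $\#B_P=d$.
\end{lemma}
\begin{proof}
For $\tau$ in the upper half plane, with stabilizer of order $\nu$ in $\Gamma_0(M)$, put $\varepsilon(\tau)=d-\sum_{f(x)=t_M(\tau)}\gcd(e_x,\nu)$. Define $\varepsilon^*$ from $f^*$ in the same way. These functions are supported on finitely many orbits, and are not identically zero since $\xi>0$. Choose $\tau$ of greatest imaginary part in the union of their supports.

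The point $P=t_{2M}(\tau)$ is not elliptic: for $M=2$ there are no such points, and for $M=1$ we have $\operatorname{Im}\tau>\frac12$. Hence $\#A_P=d-\varepsilon(\tau)$ and $\#B_P=d-\varepsilon^*(2\tau)=d$. If $M=1$, then at the Fricke image of $P$ the two counts are $d$ and $d-\varepsilon^*(\tau)$. In either case the counts differ at some point that is not a cusp, and at $P$ itself if $W=1$. Both claims now follow from Lemma~\ref{lem:key}(1).
\end{proof}

Call a covering \emph{primitive} if it has no intermediate field.

\begin{lemma}\label{lem:irred}
Suppose that some element of $\Gal(\bar F/F_{2M})$ fixes all sheets of $B$ but not all sheets of $A$. Suppose also that $A/F_{2M}$ is primitive, or that $f$ is primitive with $d\le18$ and $d\ne4,9,16$. Then $n=d$.
\end{lemma}
\begin{proof}
The elements that fix all sheets of $B$ induce a nontrivial normal subgroup $Z$ of the monodromy group $H$ of $A/F_{2M}$. It suffices to show that $Z$ is transitive, and this is so if $H$ is primitive. Now $H$ is a transitive subgroup of index at most $3$ in the monodromy group $G$ of $f$. A primitive group of degree less than $25$ is affine or almost simple, by the O'Nan--Scott theorem \cite[Ch.~4]{DM}. If $G$ is almost simple, then $H$ and therefore $Z$ contain its socle, which is transitive. If $G$ is affine, then $d$ is prime or $d=8$. In the last case $|G|$, and so $|H|$, is divisible by $7$, as is the order of every irreducible subgroup of $GL(3,2)$. In both cases $H$ is primitive.
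\end{proof}

\begin{lemma}\label{lem:prim}
Let $M\le2$, $W=1$ and $\xi=0$. If $f$ is primitive and $X$ has both odd and even cusps, then $M=2$ and $d=3$.
\end{lemma}
\begin{proof}
Suppose otherwise. By \eqref{eq:M2} and \eqref{eq:M1}, $d\in\{5,6,8\}$ if $M=2$, and $d\in\{7,9,10,12,15,18\}$ if $M=1$. By symmetry, let an even cusp lie above $\tau={\rm i}\infty$, and let $\lambda$ be the partition of $d$ given by that fibre. At $t=0$ the indices of $A$ are $\lambda$. Those of $B$ form the partition $\lambda'$ in which the even part is cut into two halves.

We have $d\le3o+6$. The case $\lambda=(3^o,6)$ could arise only for $M=1$ and $\nu_3=0$. Then the divisor of $j$ is divisible by $3$, so $j^{1/3}\in K$, contrary to primitivity. Hence $\lambda$ has a part equal to $1$, $2$ or $4$. If $d=9$, its two parts are coprime, which makes $A/F_2$ primitive. The local monodromy at $t=0$ has twice the order on $A$ that it has on $B$. So Lemma~\ref{lem:irred} gives $n=d$.

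Put $\delta_P=d\min(\#A_P,\#B_P)-\#L_P\ge0$. The Hurwitz formula for $L/A$ gives $\sum_P\delta_P=d-2$. At $t=0$,
\[
\delta_0=\sum_{e\in\lambda}\sum_{e'\in\lambda'}\bigl(e'-\gcd(e,e')\bigr)\ge d-o-2.
\]
Indeed, a part $e=1$ or $2$ contributes $d-o-2$. A part $e=4$ contributes $d-o-4$, and any odd part then contributes at least $2$.

If $M=1$, or if $s_0=s_\infty=1$, the same bound holds at $t=\infty$. Then $d\le2o+2$, whereas $d\ge3o+2$. There remains $M=2$, $s_\infty=0$, $d=6$, with $\lambda=(1,1,4)$ or $(1,2,3)$. For both, $\delta_0=4=d-2$. But $\delta_{-16}>0$, because at $t=-16$ the covering $A$ has an even index and $B$ has only two points, both odd. This is a contradiction.
\end{proof}

\subsection{Level $2$}

First suppose that $K$ contains a copy of $F_6$ over $F_2$, as it does if $W>1$. Then $\nu_2=0$ and $4\mid d$. By \eqref{eq:M2}, either $K\cong F_6$, or $d=8$, $s_0=s_\infty=1$ and $\xi=0$. In the latter case $X$ is a double covering of $X_0(6)$, branched at one of $t_6=0,-8$ and at one of $t_6=-9,\infty$. By Lemma~\ref{lem:stable}, $\sigma t_6$ is $t_6'$ or $w_3(t_6')$, where $w_3(u)=-9(u+8)/(u+9)$. Since $w_3$ commutes with $\pi$ and $\pi'$, we may assume that $0$ is a branch point.

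So $x^2=t_6/(t_6+9)$ or $x^2=t_6$. Both functions have odd order at $t_{12}=0,-6$. If $\sigma t_6=t_6'$, their images under $\sigma$ have odd order at $-3,-6$ and at $-2,\infty$, respectively. If $\sigma t_6=w_3(t_6')$, these two pairs are interchanged. The three-point rule yields entries 10 and~11.

Now suppose that $K$ contains no such copy, so that $W=1$. If $\xi>0$, then Lemma~\ref{lem:interior} and \eqref{eq:M2} give $d=o=2$ and $\nu_2=0$. So $x^2=(t_2-a)/(t_2+64)$ with $a\ne0,-64$. The polynomials $t^2+16t-a$ and $t^2-at-16a$ must have a common root, that is, $a^2+47a+4096=0$. This is entry~15.

Let $\xi=0$. Then $d\le8$ and $d\neq7$, and \eqref{eq:M2} determines the coverings of degrees $2,3,4$.
\begin{itemize}
\item $d=2$ gives $\C(\sqrt{t_2})$. Here $L$ contains $\sqrt{t_2(t_2+64)}$, hence all neighbours of $j$ in $T_2$. This contradicts \eqref{eq:sat} and $M=2$.
\item $d=3$ gives, up to symmetry, the indices $(1,2),(1,2),(3)$ above $0,-64,\infty$. So $t_2=16x(x+3)^2$. The covering $B$ is cyclic and $A$ is not, so their fibre product is irreducible. It has $6+2+3=11$ points above the three cusps, and so has genus zero. This is entry~8.
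\item $d=4$ gives the indices $(1,3),(2,2),(1,3)$, that is, $X_0(6)$.
\end{itemize}
If $d>4$, then $f$ is imprimitive by Lemma~\ref{lem:prim}. An intermediate covering is one of the three just listed. The first is impossible as $o>0$, and the third has been excluded. So $d=6$, and up to symmetry the indices above $0$ and $\infty$ are $(1,1,4)$ and $(3,3)$. Every point of $L$ above $t=-16$ then has index $3$ over $A$. This contributes $2n$ to the ramification of $L/A$, which is too much.

\section{Modular Equations of Degree $2$ (II)}\label{sec:one}

It remains to treat $M=1$, using \eqref{eq:M1}. If $W>1$, then $K$ contains a copy of $F_3$ or $F_5$ over $\C(j)$.

\subsection{Non-modular families}

Let $\xi>0$, so that $s=0$ by Lemma~\ref{lem:interior}. If $\nu_3>0$, then $d=o=2$ and $K=\C(\sqrt{1-12^3/j})$. The points of odd order are $t=-16,-64,-256$. This is entry~13.

If $\nu_3=0$, then $\xi=6$ and $(d,o)=(3,3)$ or $(6,4)$. In particular $W=1$, and a single point contributes to $\xi$. If it lay above $0$ or $12^3$, its index would be $3$, $4$ or $6$, and $\#A_P$ would be $d$ or at most $d-2$ at every non-cuspidal, non-elliptic $P$. By Lemma~\ref{lem:interior} it is therefore a simple ramification point above some $j_0\ne0,12^3$.

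The map $f$ is primitive. For $d=6$, the cusp widths $(1,1,1,3)$ allow only a quadratic subfield, and this could be branched only at $12^3$. So $n=d$ by Lemmas \ref{lem:interior} and~\ref{lem:irred}. Above each of the three points of $\pi^{-1}(j_0)$, the covering $B$ has at least $d-2$ unramified points, and above one of them it has $d$. Each of these ramifies in $L$. As $3d-4>2d-2$, this is impossible.

\subsection{Subgroups with odd cusp widths}

Let $\xi=s=0$, and let $\Gamma<PSL(2,\Z)$ be the group of $X$. If all cusp widths divide $3$, then $\Gamma\supset\Gamma(3)$. For $W=1$ the equation is then derived from Maier's $(9,2)$, as $X(3)\cong X_0(9)$. For $W=3$, Lemma~\ref{lem:stable} gives $K\cong F_3$.

Otherwise, by \eqref{eq:M1}, the widths are $(1,5)$, $(1,3,5)$ or $(1,1,7)$, or $\Gamma$ is torsion-free of index $12$. In the last case $\Gamma$ is one of Beauville's six groups \cite{Beauville}, of which only $\Gamma(3)$, $\Gamma_0(9)$ and $\Gamma_1(5)$ have odd widths. The widths $(1,5)$ give $\Gamma_0(5)$. Lemma~\ref{lem:stable} disposes of $\Gamma_0(5)$ and $\Gamma_0(9)$. For $\Gamma_1(5)$ it shows that $A$ and $B$ both equal the double covering of $X_0(10)$ branched at the elliptic points. This is entry~2.

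\begin{lemma}
The widths $(1,3,5)$ and $(1,1,7)$ do not occur.
\end{lemma}
\begin{proof}
Here $d=9$, $\nu_2=1$ and $W=1$. The monodromy group of $A$ contains a $5$-cycle or a $7$-cycle. So it is primitive, and by Jordan's theorem doubly transitive. The component $L$ pairs each sheet of $A$ with $n$ sheets of $B$, and conversely. Any two sheets of $A$ have the same number of common partners, namely $n(n-1)/8$. Thus $n=1,8$ or $9$. Genus zero requires $9n+2$ points of $L$ above $t=0,\infty,-64$, while the whole fibre product has only $15+15+41=71$. Hence $n=1$.

Let $T,U$ be the permutations of the nine cosets of $\Gamma$ induced by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. They have odd order, and the involution $S=T^{-1}UT^{-1}=TU^{-1}T$ conjugates $T$ to $U^{-1}$. Since $A=B$, there is a permutation $g$ with $gTg^{-1}=T^2$ and $gU^2g^{-1}=U$.

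Let $x$ be fixed by $T$. Then $y=Sx$ is fixed by $U$, and $T^{\pm1}y=U^{\pm1}x$. For widths $(1,3,5)$, the permutation $g$ fixes $x$ and $y$. For widths $(1,1,7)$, its square does. Applying powers of it gives $T^ky=U^{1/k}x$ for all $k=\pm2^i$ in the first case, and for all $k=\pm4^i$ in the second. The $T$-cycle of $y$ and the $U$-cycle of $x$ have the same length, and these $k$ cover all nonzero residues modulo that length. So $\{x\}\cup\langle T\rangle y=\{y\}\cup\langle U\rangle x$. This set is stable under $T$ and $U$ and has at most eight elements, contradicting transitivity.
\end{proof}

\subsection{Subgroups with an even cusp width}

Let $\xi=0$ and $s=1$. If $o=0$, then $d=2$, $4$ or $6$. For $d=2$ we have $K=\C(\sqrt{j-12^3})$, and the equation is derived from Maier's $(4,2)$. For $d=6$ we have $\nu_3=0$, so $j^{1/3}\in K$. For $d=4$, the indices above $0,12^3,\infty$ are $(1,3),(1,1,2),(4)$, so $j=64x(4-x)^3$. Then $A=\C(r)$ and $B=\C(r')$, where $t=-64/(1+r^2)^2=-64(1+r'^2)^2$ and
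\begin{equation}\label{eq:seven}
x=\frac{(r+1)^3}{r^2+1},\qquad y=\frac{(r'+1)^3}{r'^2+1},\qquad(1+r^2)(1+r'^2)=\pm1.
\end{equation}
The lower sign gives genus $1$. The upper sign gives the conic $r^{-2}+r'^{-2}=-1$, which is entry~7.

If $o>0$, we claim that $K$ contains $j^{1/3}$, or a copy of $F_3$ or $F_5$. We may assume $W=1$. A minimal subfield of $K$ above $\C(j)$ is primitive and has an odd cusp. By Lemma~\ref{lem:prim} it has no even cusp, so it is among those of the previous subsection. This proves the claim, and leaves three cases.

\emph{The case $F_3\subset K$.} Here $\nu_2=0$, so $d=10$ or $18$. This contradicts $4\mid d$.

\emph{The case $F_5\subset K$.} Here $\nu_3=0$, and $d=12$ or $18$. If $d=18$, then $\nu_2=0$, which is impossible for a covering of $X_0(5)$ of odd degree. So $X$ is a double covering of $X_0(5)$, branched at a cusp and at an elliptic point. Using $w_5$, we may take $x^2=t_5-\rho$. At the elliptic points $t_{10}=-4\pm2{\rm i}$ we have $t_5=t_5'$. The function $t_5-\rho$ has odd order at one of them and at $t_{10}=-4$. By Lemma~\ref{lem:stable}, its image under $\sigma$ is $t_5'-\rho$ or $125/t_5'-\rho$. The first has odd order at the same elliptic point and at $\infty$; this is entry~9. The second has odd order at the other elliptic point and at $-5$, and is excluded.

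\emph{The case $\gamma=j^{1/3}\in K$, with $W=1$.} The widths are $(3^o,6)$. So $K/\C(\gamma)$ has degree $e=o+2$, and its local monodromies, at $\gamma=\infty$ and $\gamma^3=12^3$, are four elements of order at most $2$ with product $1$. The one at $\infty$ is a transposition. The monodromy group is thus a quotient of $\Z^2\rtimes\{\pm1\}$. If $e>2$, the transposition has a fixed sheet. The sheets then form an abelian group on which it acts by $-1$, and its $e-2$ fixed points form a subgroup. Hence $e\le4$, and for $e=4$ the group is cyclic.

For any choice of the cube root $\gamma$, there is a cube root $u$ of $t$ with $\gamma=(u^3+16)/u$. Then $\sigma\gamma=\omega\gamma'$, where $\gamma'=(u^3+256)/u^2$ and $\omega^3=1$. For $\zeta^3=1$,
\[
\gamma-12\zeta=\frac{(u+4\zeta^2)(u-2\zeta^2)^2}u,\qquad
\gamma'-12\zeta=\frac{(u+4\zeta)(u-8\zeta)^2}{u^2}.
\]
\begin{itemize}
\item $e=2$. Choose $\gamma$ so that $x^2=\gamma-12$. The three-point rule holds exactly when $\omega=1$. This is entry~6.
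\item $e=3$. The cubic coverings $A$ and $B$ of the $u$-line are simply branched at the three points $-4\zeta$, and at $0$ and $\infty$ respectively. Their fibre product is irreducible, with total ramification $3\cdot4+3+3=18$. It has genus~$1$.
\item $e=4$. Each local monodromy has $0$ or $2$ fixed points, and $\nu_2=2$. Choose $\gamma$ so that those with fixed points are at $\infty$ and $12$. Then $K$ contains $\sqrt{\gamma^2+12\gamma+144}$, which generates $\C(z)$ with $\gamma=z-6-27/z$. Over $\C(z)$, it is branched at one point above $\gamma=\infty$ and one above $\gamma=12$. Using $z\mapsto-27/z$, we may take $x^2=z-z_0$ with $z_0^2-18z_0-27=0$.
\end{itemize}
Consider the last case. If $\omega\ne1$, then $\C(z,\sigma z)$ is biquadratic over $\C(u)$ and unramified at $u=0,\infty$. Over this field, $A$ is branched at two points above $u=0$ and none above $u=\infty$, and the reverse holds for $B$. So $L$ has positive genus. If $\omega=1$, then $\C(z,\sigma z)=\C(v)$, where
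\[
u=\frac{(v+3)(v-1)}v,\qquad z=\frac{v^2(v+3)}{v-1},\qquad z'=\frac{v(v+3)^2}{(v-1)^2},
\]
and $\sigma z$ is $z'$ or $-27/z'$. The function $z-z_0$ has odd order at $v=1$ and at one root of $v^2+6v-3$. At both roots, $zz'=-27$. So $z'-z_0$ has odd order at $\infty$ and at the other root, while $-27/z'-z_0$ has odd order at $0$ and at the same root. The three-point rule leaves entry~12.

This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
In each of the finitely many listed equations, $\C(\tilde X)$ contains finitely many vertices. So there are finitely many choices for $J\circ\phi$, for the subfield $\C(X)$ containing it, and for $\alpha$. Also $\deg J\le\deg\tilde J\le24$, with equality in entry~1.
\end{proof}

\section{Modular Equations of Higher Genus}\label{sec:genus}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We use the setting of \S\ref{sec:reduce}, with $L$ of genus $g$. We must bound $[L:\C(j)]$, which is the same for all vertices $j\in L$. Let $k=k(L)$, and let $g_k$ be the genus of $X_0(k)$. The Hurwitz formula gives
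\[
(g-1)/[L:\C(j)]\ge(g_k-1)/\psi(k).
\]
The right side tends to $1/12$ with $k$, so this suffices if $g_k\ge2$.

Let $g_k\le1$. Then $MNW\le49$, and Lemma~\ref{lem:disjoint} applies. Put $\kappa=2+2g/n$. The total ramification of $L/A$ and of $L/B$ is at most $n\kappa$. As in Lemma~\ref{lem:key}, it follows that $|\#A_P-\#B_P|\le\kappa$ for all $P$. The genera of $A$ and $X$, and the total ramification of $A/K$, are $O(\kappa)$.

An elliptic element is not scalar modulo any prime, so $\pi$ is branched above every elliptic point. Hence each point of $X$ with $\theta\notin\Z$ ramifies in $A$, and $\nu_2+\nu_3=O(\kappa)$.

Next we count cusps. Above $\tau=0$, at most $\kappa$ points have $\gcd(e_x,N)>1$, by the argument for Lemma~\ref{lem:key}(2). All the others ramify in $A$. So this fibre of $f$ has $O(\kappa)$ points. Any other cusp of $X_0(M)$ is $\pi(P)$, where $P=a/\delta$ in lowest terms and $1<\delta\mid M$. The cusp $\pi'(P)=Na/\delta$ has a smaller denominator, and
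\[
\#f^{-1}(\pi P)\le\#A_P\le\#B_P+\kappa\le\deg\pi'\cdot\#f^{*-1}(\pi'P)+\kappa.
\]
Since $f$ and $f^*$ give the same denominators, induction on $\delta$ shows that $c=O(\kappa)$.

Now \eqref{eq:area} gives $d\le C_1\kappa$ with $C_1$ absolute, that is, $nd\le2C_1(n+g)$. If $d\ge4C_1$, then $nd\le4C_1g$. Otherwise $nd\le d^2\le16C_1^2$. As $[L:\C(j)]=\psi(MN)\,nd$, the theorem follows.
\end{proof}

\section{Signature $6$, and a Noncongruence Heun Transformation}\label{sec:final}

Ramanujan's elliptic integral of signature~$6$ is $\K_6(\alpha)=\frac\pi2\,{}_2F_1(\frac16,\frac56;1;\alpha)$. It belongs to the family with $(1-2\alpha)^2=1-12^3/j$, and equals $\frac\pi2E_4(\tau)^{1/4}$ near the cusp \cite[\S\S5, 10]{Maier}. His modular equation of degree $N$ relates $\alpha(\tau)$ to $\alpha(N\tau)$.

\begin{theorem}
In signature~$6$, the modular equation of degree $N\ge2$ is rationally parametrized if and only if $N=2$ or $3$. For $N=3$, on the conic $a^2+9b^2=10$ near $(1,1)$,
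\[
\K_6\left(\frac{(a-1)(a+3)^3}{16a^3}\right)=\Bigl(\frac ab\Bigr)^{1/2}\,\K_6\left(\frac{(1-b)^3(1+3b)}{16b^3}\right).
\]
\end{theorem}
\begin{proof}
The family has $\theta=2/3$ at $j=0$. On any covering of it, the points above this one contribute to $\xi$, and have complex multiplication by $\mathbb Q(\sqrt{-3})$. Among the equations listed in Theorem~\ref{thm:main}, only entries 13--16 have $\xi>0$. In entries 15 and~16 the contributing point has $j=-15^3$, which belongs to $\mathbb Q(\sqrt{-7})$. So a rational equation is derived from entry 13 or~14. Their field contains no vertex but $j$, and hence $N=2$ or $3$.

For the formula, put $t=t_3$, $a^2=9(t+3)/(t+27)$ and $9b^2=(t+243)/(t+27)$. Since $j=(t+27)(t+3)^3/t$ and $j'=(t+27)(t+243)^3/t^3$, we find
\[
1-2\alpha(\tau)=\frac{27-18a^2-a^4}{8a^3},\qquad 1-2\alpha(3\tau)=\frac{3b^4+6b^2-1}{8b^3}.
\]
Finally, $E_4^3=j\eta^{24}$ and $t^2=3^{12}\eta(3\tau)^{24}/\eta(\tau)^{24}$. So $E_4(\tau)/E_4(3\tau)$ equals $81(t+3)/(t+243)=a^2/b^2$.
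\end{proof}

Entry~8 has four singular points. It gives a counterpart of Landen's transformation for a local Heun function, attached to a noncongruence group of index~$9$. We use the notation of \cite[Appendix]{Maier}.

\begin{proposition}
Let $H(x)=\Hl(\frac43,\frac9{16};\frac34,\frac34,1,1;-x/3)$. For $s$ near $1$,
\[
H\left(\frac{48s^3(1-s^3)}{(4s^3-1)^2}\right)=\left(\frac{4s^3-1}{3s}\right)^{3/4}H\left(\frac{(1-s)^2(1+2s)^4}{3s(4s^3-1)}\right).
\]
\end{proposition}
\begin{proof}
Let $h_2(t)={}_2F_1(\frac14,\frac14;1;-t/64)$. The function $h_2(16x(x+3)^2)=1-\frac9{64}x+\cdots$ satisfies a Fuchsian equation with singular points $0,-3,-4,\infty$. The exponents there are $0,0$; $0,0$; $0,\frac12$; and $\frac34,\frac34$. So this function is $H(x)$. Let $x,y$ be the two arguments in the statement, and put $t+16=16[3s/(4s^3-1)]^3$. Then $16x(x+3)^2=t(t+16)$ and $16y(y+3)^2=t^2/(t+16)$. The identity follows on substituting these into Maier's equation $(2,2)$, which is $h_2(t(t+16))=2(t+16)^{-1/4}h_2(t^2/(t+16))$.
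\end{proof}

\end{document}
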